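\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Removable singularities and orbifold regularity]{Removable singularities and orbifold regularity for constant scalar curvature K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an isolated singularity of a constant scalar curvature K\"ahler metric in complex dimension at least two is removable if the potential is bounded and the volume form vanishes to at most finite order. Nothing is assumed about the curvature tensor or the Sobolev constant, and no upper bound is imposed on the metric or its volume form. On a compact K\"ahler manifold the same is true of every analytic subset of codimension at least two. It follows that a normal surface carrying such a metric is an orbifold, and that the metric is an orbifold metric. In any dimension, a lower bound for the scalar curvature already forces an isolated $\QQ$-Gorenstein singularity to be log terminal.
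\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{definition}\label{adm}
Let $(X,\omega_0)$ be a connected normal K\"ahler space of dimension $n\geq 2$, and let $Z\subset X$ be a compact analytic subset of codimension at least $2$ containing the singular locus. Let $r$ be the distance to $Z$, measured in local embeddings. A K\"ahler metric $\omega$ on $X\setminus Z$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] $\omega=\omega_0+dd^c\vp$, where $\vp\in C^\infty(X\setminus Z)$ is bounded near $Z$;
\item[(ii)] $\omega^n\geq r^N\omega_0^n$ near $Z$, for some $N<\infty$.
\end{enumerate}
\end{definition}

\begin{remark}
Condition (ii) holds for every K\"ahler current, that is, whenever $\omega\geq\epsilon\,\omega_0$ for some $\epsilon>0$. It also holds when $\omega^n$ dominates a positive multiple of an adapted measure in the sense of \cite{EGZ}. The definition places no upper bound on $\omega^n$ and no bound on the eccentricity of $\omega$.
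\end{remark}

The removable singularity problem asks when a constant scalar curvature K\"ahler (cscK) metric on $X\setminus Z$ extends across $Z$. Some hypothesis is needed. The Burns metric $dd^c(|z|^2+\log|z|^2)$ is scalar-flat on $\CC^2\setminus\{0\}$, and its origin conceals a rational curve of positive area. Condition (i) excludes this, and it is the usual requirement in the theory of singular K\"ahler--Einstein metrics. There the equation has second order and a comparison principle is available. The cscK equation has fourth order, and the known removability theorems assume control of the metric itself.

Chen--He \cite[Theorem 6.2]{CH} removed an isolated singularity when $C^{-1}\omega_0\leq\omega\leq C\omega_0$. Zeng \cite{Ze} treated larger singular sets under the same bounds, and He--Zeng \cite{HZ} studied weak solutions with bounded coefficients. The orbifold removability theorems of Tian--Viaclovsky \cite{TV} and Chen--Weber \cite{CW} assume a Sobolev inequality and finite curvature energy. The recent work of Zhang--Zhou \cite{ZZ} on limits of cscK surfaces is also set in this noncollapsed framework. Finally, minimizers of the K-energy on a compact manifold are smooth \cite{BDL,CC2}, but this does not apply to a metric which is only known to solve the equation away from $Z$.

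We prove the following theorem, in which there is no assumption of ellipticity, noncollapsing or finite curvature energy.

\begin{theorem}\label{isolated}
Let $B\subset\CC^n$, $n\geq2$, be a ball centered at the origin, and let $\omega$ be an admissible K\"ahler metric on $B\setminus\{0\}$.
\begin{enumerate}
\item If the scalar curvature is bounded, then $\omega$ extends to a K\"ahler metric on $B$ with coefficients in $W^{2,p}_{loc}$ for all $p<\infty$.
\item If the scalar curvature is constant, then the extension is smooth.
\end{enumerate}
\end{theorem}

The proof takes place on a compact manifold and has three parts. In Section~\ref{sec:lower} we show that a function with logarithmic poles along $Z$ has finite Dirichlet energy for every metric with bounded potential. This gives a maximum principle, which turns (ii) into a positive lower bound for the volume form. Section~\ref{sec:mass} contains the main step, that no scalar curvature is concentrated on $Z$. We approximate the K-energy by convex functionals whose gradients are measures, and the maximum principle bounds these measures from below. If their mass accumulated on $Z$, it would be expensive to push a potential down along $Z$. In codimension two, however, this can be done to any depth at bounded cost. In Section~\ref{sec:reg} we deduce an upper bound for the volume form, and identify $\omega$ with a regular solution of an auxiliary equation.

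\subsection{General removability results}
On a compact manifold the singular set need not be isolated. We write $R$ for the scalar curvature of $\omega$, and $\bar R$ for the average scalar curvature of $\omega_0$.

\begin{theorem}\label{global}
Let $(X,\omega_0)$ be a compact K\"ahler manifold, let $Z$ be an analytic subset of codimension at least $2$, and let $\omega=\omega_0+dd^c\vp$ be admissible on $X\setminus Z$. If $R$ is bounded, then $\vp\in W^{4,p}(X)$ for all $p<\infty$, and $C^{-1}\omega_0\leq\omega\leq C\omega_0$. If $R$ extends smoothly to $X$, in particular if $R$ is constant, then $\omega$ is a smooth K\"ahler metric on $X$.
\end{theorem}

The middle part of the proof uses only a lower bound for $R$.

\begin{theorem}\label{total}
Let $X$ and $Z$ be as in Theorem \ref{global}, and let $\omega$ be admissible with $R$ bounded below. Then $R\in L^1(\omega^n)$, and
\[
\int_{X\setminus Z}R\,\omega^n=\bar R\int_X\omega_0^n .
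\]
\end{theorem}

The two theorems together give a rigidity statement.

\begin{corollary}
If $\omega$ is admissible on $X\setminus Z$ and $R\geq\bar R$, then $\omega$ extends to a smooth cscK metric on $X$. In particular, an admissible metric of nonnegative scalar curvature on a complex torus is flat.
\end{corollary}

\subsection{Results for normal singularities}
CscK metrics with bounded potentials on log terminal varieties have been constructed by Pan--T\^o--Trusiani \cite{PTT}, Pan--T\^o \cite{PT} and Liu \cite{Liu}. This raises two questions: which singularities can carry such a metric, and how the metric behaves at a singular point. For K\"ahler--Einstein metrics, Hallgren--Sz\'ekelyhidi \cite{HS} proved log terminality for certain limit cones, and also under an RCD hypothesis. For an isolated $\QQ$-Gorenstein singularity we need no assumption on the Ricci tensor.

\begin{theorem}\label{klt}
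Let $(X,x)$ be an isolated normal $\QQ$-Gorenstein singularity. If $X\setminus\{x\}$ carries an admissible metric with scalar curvature bounded below, then $(X,x)$ is log terminal.
\end{theorem}

For surfaces we answer both questions for all admissible metrics, with no hypothesis on the singularity.

\begin{theorem}\label{surface}
Let $(X,x)$ be a normal surface singularity, and let $\omega$ be an admissible metric on $X\setminus\{x\}$.
\begin{enumerate}
\item If $R$ is bounded below, then $(X,x)\cong(\CC^2/\Gamma,0)$ for a finite group $\Gamma\subset\mathrm{U}(2)$ acting freely away from the origin.
\item If $R$ is constant, then $\omega$ is a smooth orbifold K\"ahler metric.
\end{enumerate}
\end{theorem}

Thus a normal surface with a cscK K\"ahler current having bounded potentials is a cscK orbifold.

\begin{remark}
The examples in Section \ref{sec:ex} show that bounded potential cannot be weakened to zero Lelong number, that Theorem \ref{global} has no local version when $\dim Z>0$, and that the $\QQ$-Gorenstein hypothesis is needed in dimension three. We do not know whether condition (ii) can be omitted; see Section \ref{sec:concl}.
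\end{remark}

\section{Preliminaries}

\subsection{Notation}
We normalize $dd^c=\sqrt{-1}\partial\bar\partial$, and put
\[
\Delta u=\tr_\omega dd^cu,\qquad |\partial u|^2=\tr_\omega(du\wedge d^cu),\qquad R=\tr_\omega\Ric(\omega).
\]
For a volume form $\mu$ we write $\Ric(\mu)=-dd^c\log\mu$. We set $U=X\setminus Z$, and forms defined only on $U$ are integrated over $U$. We fix a regularized maximum $\widetilde{\max}(a,b)\geq\max(a,b)$, with equality when $|a-b|\geq1$. Only two situations will occur.

\begin{itemize}
\item \emph{The local case.} Here $X$ is a normal analytic subset of a small ball in $\CC^m$, and $Z=\{0\}$. We shrink the ball when convenient.
\item \emph{The compact case.} Here $X$ is a compact manifold, and $Z$ may be empty. We put $V=\int_X\omega_0^n$ and $\Ric_0=\Ric(\omega_0)$, and fix constants
\[
A_0\geq1,\qquad -A_0\omega_0\leq\Ric_0\leq A_0\omega_0,\qquad A=A_0+1 .
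\]
For a K\"ahler potential $u$ we write $\omega_u=\omega_0+dd^cu$, $F_u=\log(\omega_u^n/\omega_0^n)$ and $R_u$ for the scalar curvature. We omit the subscript when $u=\vp$, so that
\begin{equation}\label{LapF}
\Delta F=\tr_\omega\Ric_0-R\quad\text{on }U.
\end{equation}
\end{itemize}

\begin{lemma}\label{ell}
There are $\delta>0$ and a smooth function $\ell\leq-1$ on $U$ with the following properties.
\begin{enumerate}
\item $dd^c\ell\geq-\omega_0$, and $\ell-\delta\log\sum|f_k|^2$ is locally bounded for local generators $f_k$ of the ideal of $Z$.
\item $|d\ell|^2_{\omega_0}+|dd^c\ell|_{\omega_0}\leq e^{-C\ell}$.
\item $d\ell\wedge d^c\ell\wedge\omega_0^{n-1}$ has finite mass near $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the local case let $G=|z|^2$. In the compact case, as in \cite[Lemma 2.1]{DP}, let $G=\sum_\alpha\eta_\alpha\sum_k|f_{\alpha,k}|^2$, where the $\eta_\alpha$ form a partition of unity and the $f_{\alpha,k}$ are local generators. If $f$ is a minimal system of generators at a point of $Z$, then near that point $G$ is the squared norm of the vector $f$ for a smooth Hermitian metric. Hence $dd^c\log G\geq-C\omega_0$, and $\ell=\delta\log G-C$ satisfies (1) and (2) for small $\delta$ and large $C$.

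Let $\pi$ be a log resolution of $X$ and of the ideal of $Z$. Locally $\pi^*\ell$ is the sum of a smooth function and $\sum a_i\log|w_i|^2$, where each divisor $\{w_i=0\}$ maps into $Z$. Since $\dim Z\leq n-2$, the smooth form $dw_i\wedge d\bar w_i\wedge\pi^*\omega_0^{n-1}$ vanishes along $\{w_i=0\}$. It is therefore $O(|w_i|)$, and remains integrable after division by $|w_i|^2$. This proves (3).
\end{proof}

Since $G\leq Cr^2$, condition (ii) implies that near $Z$
\begin{equation}\label{finiteorder}
\omega^n\geq e^{C\ell}\omega_0^n .
\end{equation}

\subsection{Facts about the Monge--Amp\`ere operator}
Let $\theta$ be a K\"ahler form on a compact manifold $X$. Let $\cP_\theta$ be the set of bounded $\theta$-plurisubharmonic functions, and write $\theta_v=\theta+dd^cv$. Products of these currents are taken in the sense of Bedford--Taylor \cite{BT}. They have the cohomological total mass and do not charge proper analytic sets. The potential $\vp$ of an admissible metric extends to an element of $\cP=\cP_{\omega_0}$. The Monge--Amp\`ere energy is
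\[
E_\theta(v)=\frac1{n+1}\sum_{j=0}^n\int_Xv\,\theta_v^j\wedge\theta^{n-j},
\]
and we put $E=E_{\omega_0}$. We use the following facts, for which \cite{GZ} is a general reference.

\begin{enumerate}
\item[(M1)] $E_\theta(v')-E_\theta(v)\leq\int_X(v'-v)\theta_v^n$ for $v,v'\in\cP_\theta$.

\item[(M2)] For $g\in L^\infty(X)$ and $s>0$ there is a unique $v\in\cP_\theta$ with $\theta_v^n=e^{(v-g)/s}\omega_0^n$. It is continuous, and it is a smooth K\"ahler potential if $g$ is smooth \cite{Ya,Ko}. Let $\Omega$ be $X$ or a coordinate ball. If $\underline v$ is bounded and $\theta$-plurisubharmonic near $\overline\Omega$, with $\theta_{\underline v}^n\geq e^{(\underline v-g)/s}\omega_0^n$ on $\Omega$ and $\underline v\leq v$ on $\partial\Omega$, then $\underline v\leq v$ on $\Omega$.

\item[(M3)] Every $v\in\cP_\theta$ lies in $W^{1,2}$. If $\omega$ is a smooth K\"ahler form on an open set where $\theta_v^n=e^w\omega^n$, then $\theta_v\wedge\omega^{n-1}\geq e^{w/n}\omega^n$ there \cite{Di}.

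\item[(M4)] The $\omega_0$-plurisubharmonic functions $\psi$ with $\sup\psi=0$ form a compact subset of $L^1$, on which $\int_Xe^{-\alpha\psi}\omega_0^n$ is bounded for some $\alpha>0$. If such a $\psi$ is a smooth K\"ahler potential, then $\|\psi\|_\infty$ is bounded in terms of $\|e^{F_\psi}\|_{L^2(\omega_0^n)}$ \cite{Ko}.
\end{enumerate}

\subsection{Weak geodesics}\label{sec:geod}
A path $v_t\in\cP_\theta$, $0\leq t\leq1$, is a \emph{subgeodesic} if $v_{\operatorname{Re}\tau}(x)$ is $\theta$-plurisubharmonic in $(x,\tau)$. The energy $E_\theta$ is convex along subgeodesics.

Any $u_0,u_1\in\cP$ are joined by a weak geodesic $u_t$; see \cite{Ch,Da}. For each $x$, the function $t\mapsto u_t(x)$ is convex with Lipschitz constant at most $\|u_1-u_0\|_\infty$, and $E(u_t)$ is affine. The path is a decreasing limit of weak geodesics with smooth endpoints, each of which is a uniform limit of smooth subgeodesics. The one-sided derivatives $\dot u_0,\dot u_1$ are bounded Borel functions. By convexity in $t$ and (M1),
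\begin{equation}\label{geod}
\dot u_0\leq u_1-u_0\leq\dot u_1,\qquad
\int_X\dot u_1\,\omega_{u_1}^n\leq E(u_1)-E(u_0)\leq\int_X\dot u_0\,\omega_{u_0}^n .
\end{equation}

\subsection{The estimate of Chen--Cheng}
We will apply the following theorem to smooth metrics only. It is a special case of \cite[Theorem 1.6]{CC2}, where an entropy bound takes the place of the bound on $F_u$.

\begin{theorem}[Chen--Cheng]\label{CC}
Given $L$ and $p<\infty$, there is a constant $C=C(X,\omega_0,L,p)$ with the following property. Every smooth K\"ahler potential $u$ on $X$ with $|u|+|F_u|+|R_u|\leq L$ satisfies $\|u\|_{W^{4,p}}\leq C$ and $C^{-1}\omega_0\leq\omega_u\leq C\omega_0$.
\end{theorem}

\section{Removability I. The volume form is bounded below}\label{sec:lower}

The first two lemmas hold in both the local and the compact case.

\subsection{Finite Dirichlet energy}
Property (3) of Lemma \ref{ell} passes from $\omega_0$ to every metric with bounded potential. The proof combines the Chern--Levine--Nirenberg argument with the identity
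\begin{equation}\label{BTid}
dd^c(d\lambda\wedge d^c\lambda)=-(dd^c\lambda)^2,
\end{equation}
which is familiar from the theory of plurisubharmonic functions in $W^{1,2}$ \cite{Bl2}.

\begin{lemma}\label{energy}
For each compact set $W\subset X$ there is a constant $C$ with the following property. If $u\in C^\infty(U)$, $\omega_u\geq0$ and $|u|\leq K$, where $K\geq1$, then
\[
\int_{W}d\ell\wedge d^c\ell\wedge(\omega_0+\omega_u)^{n-1}\leq CK^{n-1}.
\]
\end{lemma}

\begin{proof}
It is enough to work near one point of $X$. Identify a neighborhood of it with a closed analytic subset of $\{|z|<2\}\subset\CC^m$, so that the point is $0$ and $\omega_0=dd^c\rho$ with $\rho$ smooth and bounded. Since $\ell=2(\ell+\rho)-(\ell+2\rho)$, we may replace $\ell$ in the integral by either of the plurisubharmonic functions $\lambda=\ell+\rho$ and $\lambda=\ell+2\rho$.

Put $p=2\rho+u$, so that $dd^cp=\omega_0+\omega_u$ and $|p|\leq C_1K$. Let
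\[
q=4(C_1K+1)\big(|z|^2-\tfrac12\big),\qquad \tilde p=\widetilde{\max}(p,q).
\]
Then $\tilde p\geq q$, with $\tilde p=p$ for $|z|\leq\frac12$ and $\tilde p=q$ for $|z|^2\geq\frac34$. Let $\lambda_T=\widetilde{\max}(\lambda,-T)$ and $\gamma_T=d\lambda_T\wedge d^c\lambda_T$. The form $\gamma_T$ vanishes near $Z$, so the supports of $\gamma_T$ and $\tilde p-q$ meet in a compact subset of $U$. Integration by parts and \eqref{BTid} give
\begin{multline*}
\int_{|z|<1}\gamma_T\wedge\big((dd^c\tilde p)^{n-1}-(dd^cq)^{n-1}\big)\\
=-\sum_{j=0}^{n-2}\int_{|z|<1}(\tilde p-q)(dd^c\lambda_T)^2\wedge(dd^c\tilde p)^j\wedge(dd^cq)^{n-2-j}\leq0 .
\end{multline*}
Now $0\leq\gamma_T\leq d\lambda\wedge d^c\lambda$ and $dd^cq\leq CK\omega_0$. By Lemma \ref{ell}(3),
\[
\int_{|z|<1/2}\gamma_T\wedge(dd^cp)^{n-1}\leq CK^{n-1},
\]
and we let $T\to\infty$.
\end{proof}

\subsection{A maximum principle}
Fix a smooth cutoff $0\leq\eta\leq1$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and put $\eta_T=\eta(-\ell/T)$. For an admissible metric, Lemma \ref{energy} gives
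\begin{equation}\label{cutoff}
\int\ell^2|\partial\eta_T|^2\omega^n\leq C\int_{\{\ell\leq-T\}}|\partial\ell|^2\omega^n\longrightarrow0\qquad(T\to\infty).
\end{equation}

\begin{lemma}\label{maxp}
Let $\omega$ be admissible, and let $u\in C^0(U)\cap W^{1,2}_{loc}(U)$. Assume that $u\leq-C\ell$ near $Z$ and that $\{u>0\}$ is relatively compact in $X$. If $\Delta u\geq g$ weakly on $U$, where $g$ is continuous on $U$ and positive on $\{u>0\}$, then $u\leq0$.
\end{lemma}

\begin{proof}
Test the inequality with $\eta_T^2u_+$, which has compact support in $U$. This gives
\begin{align*}
\int\eta_T^2u_+g\,\omega^n
&\leq\int\big(-\eta_T^2|\partial u_+|^2+2\eta_Tu_+|\partial\eta_T||\partial u_+|\big)\omega^n\\
&\leq\int u_+^2|\partial\eta_T|^2\omega^n .
\end{align*}
The last integral tends to zero by \eqref{cutoff}. Hence $u_+g\equiv0$.
\end{proof}

\begin{proposition}\label{lower}
In the compact case, let $\omega$ be admissible with $R\geq-\Lambda$. Then $F$ is bounded below.
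\end{proposition}

\begin{proof}
Let $u=-F-A\vp-k$, with $k$ a constant. By \eqref{finiteorder}, $u\leq-C\ell$. By \eqref{LapF} and the arithmetic-geometric mean inequality,
\[
\Delta u\geq\tr_\omega\omega_0-\Lambda-An\geq ne^{-F/n}-\Lambda-An .
\]
On $\{u>0\}$ we have $-F>k-A\|\vp\|_\infty$, so the right hand side is positive there if $k$ is large. Lemma \ref{maxp} gives $u\leq0$.
\end{proof}

\section{Removability II. The singular set carries no scalar curvature}\label{sec:mass}

In this section we are in the compact case, and $\omega=\omega_\vp$ is admissible with $R\geq-\Lambda$, where $\Lambda\geq0$.

\subsection{A convex approximation of the K-energy}
For $0<s<1/(4A_0)$ the form $\theta_s=\omega_0-s\Ric_0$ is K\"ahler. For $u\in\cP$, use (M2) to define $T_su\in\cP_{\theta_s}$ and a measure $m_s(u)$ by
\[
m_s(u)=(\theta_s+dd^cT_su)^n=e^{(T_su-u)/s}\omega_0^n .
\]
Then put
\[
M_s(u)=\frac{E_{\theta_s}(T_su)-E(u)}s,\qquad
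\sigma_s(u)=\frac{\omega_u^n-m_s(u)}s .
\]
The equation for $T_su$ is the continuity equation of La Nave--Tian \cite{LT}. The functional $M_s$ is a variant of the transcendental quantization of the K-energy due to Darvas--Zhang \cite{DZ}. Because the class is allowed to move with $s$, it is exactly convex. The signed measure $\sigma_s(u)$ will approximate the scalar curvature. Its total mass is cohomological, so
\begin{equation}\label{mass}
\lim_{s\to0}\int_X\sigma_s(u)=n\int_X\Ric_0\wedge\omega_0^{n-1}=\bar RV .
\end{equation}
By (M1) and convexity of the exponential, every $v\in\cP_{\theta_s}$ satisfies
\begin{equation}\label{var}
E_{\theta_s}(v)-E_{\theta_s}(T_su)\leq s\int_Xe^{(v-u)/s}\omega_0^n-s\int_X\theta_s^n .
\end{equation}

\begin{lemma}\label{rough}
For $u\in\cP$ there is a constant $C$, independent of $s$, such that
\[
T_su\geq u-Cs\log(1/s),\qquad M_s(u)\geq-C .
\]
\end{lemma}

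\begin{proof}
Let $v=(1-2A_0s)u$. Then
\begin{equation}\label{scaled}
\theta_s+dd^cv=(1-2A_0s)\omega_u+s(2A_0\omega_0-\Ric_0)\geq s\omega_0 .
\end{equation}
Thus $v-2A_0s\|u\|_\infty+ns\log s$ is a subsolution in (M2), which gives the first bound. Expanding the definition of $E_{\theta_s}(v)$ by means of \eqref{scaled}, we find $E_{\theta_s}(v)=E(u)+O(s)$. Since $(v-u)/s=-2A_0u$ is bounded, \eqref{var} gives the second bound.
\end{proof}

\begin{lemma}\label{convex}
If $u_t$ is the weak geodesic joining $u_0,u_1\in\cP$, then
\[
-\int_X\dot u_0\,\sigma_s(u_0)\leq M_s(u_1)-M_s(u_0)\leq-\int_X\dot u_1\,\sigma_s(u_1).
\]
\end{lemma}

\begin{proof}
Write $e(u)=E_{\theta_s}(T_su)$. We first show that $T_s$ maps a smooth subgeodesic $u_t$ to a subgeodesic. This is the computation of Schumacher \cite{Sc} and P\u aun \cite{Pa}.

By the implicit function theorem, $T_su_t$ is smooth in all variables. Let $\rho$ be a local potential of $\omega_0$. With $t=\operatorname{Re}\tau$, put
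\[
\Psi=\rho+u_t,\qquad\Phi=\rho+s\log\det(\rho_{i\bar j})+T_su_t .
\]
The defining equation becomes $s\log\det(\Phi_{i\bar j})=\Phi-\Psi$, where the indices refer to $X$. We must show that the globally defined function
\[
\kappa=\Phi_{\tau\bar\tau}-\Phi^{i\bar j}\Phi_{\tau\bar j}\Phi_{i\bar\tau}
\]
is nonnegative. Fix $\tau$ and consider a minimum point of $\kappa$ on $X$. An affine change of coordinates preserving $\tau$ leaves $\kappa$ unchanged and alters the equation by a constant. So we may assume that $\Phi_{i\bar j}=\delta_{ij}$ and $\Phi_{\tau\bar j}=0$ at this point. There
\begin{align*}
0\leq\sum_k\kappa_{k\bar k}
&=\sum_k\Phi_{\tau\bar\tau k\bar k}-\sum_{j,k}|\Phi_{\tau\bar jk}|^2-\sum_{j,k}|\Phi_{\tau\bar j\bar k}|^2\\
&\leq\big(\log\det(\Phi_{i\bar j})\big)_{\tau\bar\tau}=\frac{\kappa-\Psi_{\tau\bar\tau}}s\leq\frac\kappa s .
\end{align*}
Hence $\kappa\geq0$, and $e$ is convex along smooth subgeodesics.

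Next, apply \eqref{var} with $u'$ in place of $u$ and with $v=T_su$. This gives
\begin{equation}\label{tangent}
e(u')-e(u)\geq s\int_X\big(1-e^{(u-u')/s}\big)m_s(u)\qquad(u,u'\in\cP).
\end{equation}
By (M2) we have $T_su\leq T_s0+\sup u$. So for fixed $s$, the density of $m_s(u)$ is bounded in terms of $\|u\|_\infty$. Using \eqref{tangent} in both directions, we see that $e$ is continuous under uniformly bounded pointwise convergence. By Section \ref{sec:geod}, $e$ is therefore convex along weak geodesics.

Now take $u=u_0$ and $u'=u_t$ in \eqref{tangent}, divide by $t$, and let $t\to0$. Convexity and dominated convergence give
\[
e(u_1)-e(u_0)\geq\int_X\dot u_0\,m_s(u_0).
\]
Together with \eqref{geod}, this is the first inequality of the lemma. The second follows by reversing the geodesic.
\end{proof}

\subsection{Convergence away from $Z$}
Define $y_s\in C^0(U)\cap W^{1,2}_{loc}(U)$ by
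\[
T_s\vp=\vp+sF+s^2y_s,\qquad\text{equivalently}\qquad m_s(\vp)=e^{sy_s}\omega^n .
\]

\begin{lemma}\label{local}
We have $y_s\leq\Lambda$ on $U$, and $y_s\to-R$ locally uniformly on $U$ as $s\to0$.
\end{lemma}

\begin{proof}
For any function $y$ on $U$,
\begin{equation}\label{expand}
\theta_s+dd^c(\vp+sF+s^2y)=\omega-s\Ric(\omega)+s^2dd^cy .
\end{equation}
By (M3) we obtain $n-sR+s^2\Delta y_s\geq ne^{sy_s/n}\geq n+sy_s$ weakly on $U$. That is,
\begin{equation}\label{resolvent}
s\Delta y_s\geq y_s+R\geq y_s-\Lambda .
\end{equation}
For each $s$, Proposition \ref{lower} shows that $y_s$ is bounded above. Lemma \ref{maxp}, applied to $y_s-\Lambda$, gives the first assertion.

For the second, fix $\epsilon>0$ and a closed coordinate ball $D=\{|z|\leq1\}\subset U$. Put $b_s=\exp\big(s^{-1/4}(|z|^2-1)\big)$. Then $b_s=1$ on $\partial D$, and $|dd^cb_s|_\omega\leq Cs^{-1/2}b_s$ on $D$. On $\{|z|\leq\frac12\}$, $b_s$ tends to zero faster than any power of $s$. It therefore suffices to prove that on $D$, for small $s$,
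\begin{equation}\label{barriers}
\underline y:=-R-\epsilon-s^{-5/4}b_s\ \leq\ y_s\ \leq\ -R+\epsilon+C_1b_s=:\overline y,
\end{equation}
where $C_1=\Lambda+\sup_D|R|+1$.

On $\partial D$ we have $\overline y\geq\Lambda\geq y_s$. For small $s$, we also have $s\Delta\overline y\leq\epsilon+C_1b_s=\overline y+R$. The upper bound in \eqref{barriers} follows from \eqref{resolvent} and the weak maximum principle.

For the lower bound let $\underline v=\vp+sF+s^2\underline y$. On $\partial D$, Lemma \ref{rough} gives
\[
\underline v\leq\vp+Cs-s^{3/4}\leq T_s\vp
\]
for small $s$. By \eqref{expand}, $\theta_s+dd^c\underline v=\omega-s\Ric(\omega)+O(s^2+s^{1/4}b_s)$ on $D$. For small $s$ this form is positive, and
\[
\log\frac{(\theta_s+dd^c\underline v)^n}{\omega^n}\geq-sR-Cs^2-Cs^{1/4}b_s\geq s\underline y .
\]
Since $e^{s\underline y}\omega^n=e^{(\underline v-\vp)/s}\omega_0^n$, (M2) gives $\underline v\leq T_s\vp$ on $D$.
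\end{proof}

Let $\psi$ be a smooth K\"ahler potential on $X$. Lemma \ref{local}, with $Z=\emptyset$, shows that $T_s\psi=\psi+sF_\psi+O(s^2)$, and that $\sigma_s(\psi)\to R_\psi\omega_\psi^n$ uniformly. For small $s$ we have $\psi\in\cP_{\theta_s}$, and (M1) gives
\[
E_{\theta_s}(T_s\psi)\leq E_{\theta_s}(\psi)+s\int_XF_\psi\omega_\psi^n+O(s^2).
\]
Expanding the polynomial $s\mapsto E_{\theta_s}(\psi)$, we conclude that
\begin{equation}\label{smoothM}
\limsup_{s\to0}M_s(\psi)\leq\int_XF_\psi\omega_\psi^n-\sum_{j=0}^{n-1}\int_X\psi\,\Ric_0\wedge\omega_\psi^j\wedge\omega_0^{n-1-j}.
\end{equation}

\subsection{Proof of Theorem \ref{total}}
In view of \eqref{mass}, the theorem is a consequence of the next proposition.

\begin{proposition}\label{nomass}
We have $R\in L^1(\omega^n)$, and $\sigma_s(\vp)\to R\,\omega^n$ in total variation on $X$ as $s\to0$.
\end{proposition}

\begin{proof}
Let $c=\Lambda+1$, and consider
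\[
\nu_s=\sigma_s(\vp)+c\,\omega^n=\Big(\frac{1-e^{sy_s}}s+c\Big)\omega^n .
\]
This measure does not charge $Z$. By Lemma \ref{local} it is nonnegative for small $s$, and its density tends to $R+c$ locally uniformly on $U$. By \eqref{mass} its total mass is bounded. We have to show that no mass accumulates on $Z$.

Let $\psi\leq0$ be a smooth K\"ahler potential, and let $u_t$ be the weak geodesic from $\vp$ to $\psi$. Since $\nu_s\geq0$, Lemma \ref{convex} and \eqref{geod} give
\[
\int_X(\vp-\psi)\nu_s\leq-\int_X\dot u_0\,\nu_s\leq M_s(\psi)-M_s(\vp)-c\big(E(\psi)-E(\vp)\big).
\]
By Lemma \ref{rough} and \eqref{smoothM}, there is a constant $C$ independent of $\psi$ such that
\begin{equation}\label{test}
\limsup_{s\to0}\int_X(-\psi)\nu_s\leq C+\int_XF_\psi\omega_\psi^n+C\sum_{j=0}^n\int_X(-\psi)\,\omega_\psi^j\wedge\omega_0^{n-j}.
\end{equation}

Fix a smooth convex function $\chi$ with $\chi(x)=x$ for $x\geq-\frac12$ and $\chi(x)=-1$ for $x\leq-2$. For $K\geq2$ take
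\[
\psi=K\chi(\ell/K^n).
\]
Then $\max(\ell,-K)\leq\psi\leq0$, and $\psi=-K$ on the neighborhood $W_K=\{\ell<-2K^n\}\cup Z$ of $Z$. By Lemma \ref{ell},
\[
\tfrac12\omega_0\leq\omega_\psi\leq e^{-C\ell}\omega_0 ,
\]
where from now on $C$ is independent of $K$. In particular $F_\psi\leq-C\ell$. The right hand side of \eqref{test} is thus at most $C+C\sum_jI_j$, where
\[
I_j=\int(-\ell)\,\omega_\psi^j\wedge\omega_0^{n-j}.
\]
The form $d^c\psi=K^{1-n}\chi'd^c\ell$ has compact support in $U$, and $0\leq\chi'\leq1$. Integrating by parts and using Lemma \ref{energy}, we find
\begin{align*}
I_j-I_0&=\sum_{i<j}\int d\ell\wedge d^c\psi\wedge\omega_\psi^i\wedge\omega_0^{n-1-i}\\
&\leq K^{1-n}\int d\ell\wedge d^c\ell\wedge(\omega_0+\omega_\psi)^{n-1}\leq C .
\end{align*}
As $I_0$ is finite, the right hand side of \eqref{test} is bounded independently of $K$. It follows that
\[
\limsup_{s\to0}\nu_s(W_K)\leq C/K .
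\]
By Fatou's lemma, $\int_{W_K}(R+c)\omega^n\leq C/K$ as well. The densities converge uniformly on the compact set $X\setminus W_K$, and $K$ is arbitrary, so the proposition follows.
\end{proof}

\begin{corollary}\label{monotone}
Let $c\geq\Lambda$, and let $\psi$ be a smooth K\"ahler potential on $X$ with $R_\psi+c\geq0$. Then
\[
\int(\psi-\vp)\big((R_\psi+c)\omega_\psi^n-(R+c)\omega^n\big)\leq0 .
\]
\end{corollary}

\begin{proof}
Let $u_t$ be the weak geodesic from $\vp$ to $\psi$. Lemma \ref{convex} gives $\int\dot u_1\sigma_s(\psi)\leq\int\dot u_0\sigma_s(\vp)$. Since $\dot u_0$ and $\dot u_1$ are bounded, Proposition \ref{nomass} allows us to let $s\to0$. Adding $c$ times the integral inequality in \eqref{geod}, we obtain
\[
\int\dot u_1(R_\psi+c)\omega_\psi^n\leq\int\dot u_0(R+c)\omega^n .
\]
Both measures are nonnegative, and $\dot u_0\leq\psi-\vp\leq\dot u_1$.
\end{proof}

\section{Removability III. Comparison with a regular solution}\label{sec:reg}

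We remain in the compact case, and now assume that $|R|\leq\Lambda$.

\subsection{The volume form is bounded above}
Theorem \ref{total} says that $F$ has no flux into $Z$. This yields a second maximum principle, which requires no upper bound on the growth of the function. Let $\zeta(x)=\min(x_+,1)$.

\begin{lemma}\label{flux}
Let $H\in C^\infty(U)$ be bounded below, with $\Delta H\in L^1(\omega^n)$ and $\int\Delta H\,\omega^n=0$. Then for every $k\in\mathbb R$,
\[
\int\zeta(H-k)\,\Delta H\,\omega^n\leq0 .
\]
\end{lemma}

\begin{proof}
The function $g=(k+1-H)_+$ is bounded. Integrating $\eta_T^2g\Delta H$ by parts gives
\[
\frac12\int\eta_T^2|\partial g|^2\omega^n\leq\|g\|_\infty\int|\Delta H|\omega^n+2\|g\|_\infty^2\int|\partial\eta_T|^2\omega^n .
\]
By \eqref{cutoff}, $|\partial H|^2$ is therefore integrable over $\{H<k+1\}$. The function $b=1-\zeta(H-k)$ vanishes outside this set, and is a nonincreasing function of $H$. Hence
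\[
\int\eta_Tb\,\Delta H\,\omega^n\geq-\int_{\{H<k+1\}}|\partial\eta_T||\partial H|\,\omega^n ,
\]
and the right hand side tends to zero. So $\int b\,\Delta H\,\omega^n\geq0$. Subtract this from $\int\Delta H\,\omega^n=0$.
\end{proof}

We combine this with an auxiliary Monge--Amp\`ere equation, a device introduced for the cscK equation by Chen--Cheng \cite{CC1}.

\begin{proposition}\label{upper}
The function $F$ is bounded above.
\end{proposition}

\begin{proof}
Let $\epsilon=\min(1,\alpha/2)$, with $\alpha$ as in (M4). For a smooth K\"ahler potential $\psi$ on $X$, put $H=F-A\vp+\epsilon\psi$. The functions $\Delta\vp$ and $\Delta\psi$ are integrable with integral zero. The same holds for $\Delta F$, by \eqref{LapF} and Theorem \ref{total}. By Proposition \ref{lower}, $H$ is bounded below, so Lemma \ref{flux} applies to it. With $C_1=\Lambda+An$, we have
\begin{equation}\label{LapH}
\Delta H\geq\epsilon\tr_\omega\omega_\psi-C_1\geq\epsilon n\big(\omega_\psi^n/\omega^n\big)^{1/n}-C_1 .
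\end{equation}

Suppose that $F$ is not bounded above. For large $k$, the set $\Omega=\{F>k\}$ has volume $a=\int_\Omega\omega^n>0$ so small that $\epsilon n(V/a)^{1/n}\geq C_1+1$. Fix such a $k$, and let $f=(V/a)\mathbf 1_\Omega e^F$. Choose smooth positive functions $f_j\to f$ in $L^1(\omega_0^n)$ with $\int_Xf_j\omega_0^n=V$. By Yau's theorem \cite{Ya} there are smooth K\"ahler potentials $\psi_j$ with
\[
\omega_{\psi_j}^n=f_j\omega_0^n,\qquad\sup\psi_j=0 .
\]
After passing to a subsequence, $\psi_j\to\psi_\infty$ in $L^1$ and almost everywhere.

Let $H_j=F-A\vp+\epsilon\psi_j$ and $k'=k+A\|\vp\|_\infty$. Then $\zeta(H_j-k')$ vanishes outside $\Omega$. Moreover,
\[
\big(\omega_{\psi_j}^n/\omega^n\big)^{1/n}\longrightarrow(V/a)^{1/n}\mathbf 1_\Omega\quad\text{in }L^n(\omega^n),
\]
because $|x^{1/n}-y^{1/n}|^n\leq|x-y|$. Lemma \ref{flux} and \eqref{LapH} now show that $\int\zeta(H_j-k')\omega^n\to0$. Therefore
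\begin{equation}\label{Fpsi}
F\leq k'+A\vp-\epsilon\psi_\infty\quad\text{almost everywhere.}
\end{equation}
By (M4), $e^F\in L^2(\omega_0^n)$. We may thus repeat the argument with $f_j\to f$ in $L^2(\omega_0^n)$. Then the $\psi_j$ are uniformly bounded, again by (M4), and \eqref{Fpsi} bounds $F$ from above. This is a contradiction.
\end{proof}

\subsection{An auxiliary equation}
Fix $c=\max(\Lambda,An)+1$, and consider
\begin{equation}\label{aux}
(R_u+c)\,\omega_u^n=e^{Au}f\,\omega_0^n .
\end{equation}
This is a modification of the prescribed scalar curvature measure equation of Sha \cite{Sha}. The constant $c$ and the factor $e^{Au}$ make it solvable in every K\"ahler class.

\begin{proposition}\label{solve}
Let $f\in C^\infty(X)$ satisfy $L^{-1}\leq f\leq L$. Then \eqref{aux} is solved by a smooth K\"ahler potential $u$ such that, for each $p<\infty$,
\[
\|u\|_{W^{4,p}}\leq C,\qquad C^{-1}\omega_0\leq\omega_u\leq C\omega_0 ,
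\]
where $C$ depends only on $X,\omega_0,c,L$ and $p$.
\end{proposition}

\begin{proof}
We begin with the estimates. A smooth solution satisfies
\[
\Delta_{\omega_u}F_u=\tr_{\omega_u}\Ric_0+c-fe^{Au-F_u}.
\]
At a maximum point of $F_u-Au$ this gives $0\geq c-An-fe^{Au-F_u}$. Hence
\begin{equation}\label{FAu}
F_u\leq Au+\log L\quad\text{on }X.
\end{equation}
Integrating \eqref{aux}, we get $\int_Xe^{Au}f\omega_0^n=(\bar R+c)V$. This bounds $\sup u$ from below. By Jensen's inequality it bounds $\int_Xu\,\omega_0^n$ from above, and hence also $\sup u$, by (M4). Then \eqref{FAu} gives $F_u\leq C$, and (M4) gives $|u|\leq C$. At a minimum point of $F_u+Au$,
\[
ne^{-F_u/n}\leq\tr_{\omega_u}\omega_0\leq c+An ,
\]
so $F_u\geq-C$ on $X$. Now $R_u=fe^{Au-F_u}-c$ is bounded, and Theorem \ref{CC} gives the stated estimates. Schauder theory, applied in turn to $F_u$ and to $u$, bounds all higher derivatives in terms of the derivatives of $f$.

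For existence, join $f$ by a line segment to the positive function $R(\omega_0)+c$, for which $u=0$ is a solution. The estimates show that the set of solvable parameters is closed. The linearization of $u\mapsto(R_u+c)e^{F_u-Au}$ is $e^{F_u-Au}\mathcal L$, where
\[
\mathcal Lh=-\Delta^2h-\langle\Ric,dd^ch\rangle+(R_u+c)(\Delta h-Ah),
\]
with all operators taken for $\omega_u$. The Bochner formula and the contracted Bianchi identity give
\[
\int_Xh\,\mathcal Lh\,\omega_u^n=-\int_X|\bar\partial\nabla^{1,0}h|^2\omega_u^n-\int_X(R_u+c)\big(|\partial h|^2+Ah^2\big)\omega_u^n .
\]
At a solution $R_u+c>0$, so $\mathcal L$ is injective. It differs from $-\Delta^2$ by terms of lower order, so it has index zero and is invertible. The set of solvable parameters is therefore open as well.
\end{proof}

\subsection{Completion of proof of Theorems \ref{global} and \ref{isolated}}
Assume the hypotheses of Theorem \ref{global}. By Propositions \ref{lower} and \ref{upper}, the function
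\[
f=(R+c)e^{F-A\vp}
\]
satisfies $L^{-1}\leq f\leq L$ on $U$ for some $L$. Choose $f_j\in C^\infty(X)$ with the same bounds and with $f_j\to f$ in $L^1$. Let $u_j$ be the solutions given by Proposition \ref{solve}. A subsequence converges in $C^3(X)$ to a function $u$, which lies in $W^{4,p}$ for all $p<\infty$ and satisfies $C^{-1}\omega_0\leq\omega_u\leq C\omega_0$. By Corollary \ref{monotone},
\[
\int_X(u_j-\vp)\big(e^{Au_j}f_j-e^{A\vp}f\big)\omega_0^n\leq0 .
\]
In the limit, $\int_X(u-\vp)(e^{Au}-e^{A\vp})f\omega_0^n\leq0$. The integrand is nonnegative, so $\vp=u$.

In particular $F\in W^{2,p}(X)$, and \eqref{LapF} holds almost everywhere on $X$. If $R$ extends smoothly, Schauder theory applied in turn to \eqref{LapF} and to $\omega_\vp^n=e^F\omega_0^n$ shows that $\vp$ is smooth. This proves Theorem \ref{global}.

For Theorem \ref{isolated}, rescale so that $\omega=dd^cp$ with $p$ smooth and bounded on $\{0<|z|\leq1\}$. Choose $a,b>0$ so that $q=a\log(1+|z|^2)-b$ satisfies
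\[
q\leq p-1\quad\text{for }0<|z|\leq\tfrac14,\qquad q\geq p+1\quad\text{for }\tfrac34\leq|z|\leq1 .
\]
Then $dd^c\,\widetilde{\max}(p,q)$ agrees with $\omega$ near $0$, and extends by a multiple of the Fubini--Study metric to a K\"ahler metric on $\PP^n\setminus\{0\}$. This metric is admissible. Its scalar curvature is bounded in case (1), and extends smoothly to $\PP^n$ in case (2). So Theorem \ref{global} applies. \qed

\section{Normal singularities}

We turn to the local case. Thus $(X,x)\subset(\CC^m,0)$ is an isolated normal singularity, and $\omega=dd^cp$ is admissible, with $p$ bounded and $R\geq-\Lambda$ for some $\Lambda\geq0$.

\begin{lemma}\label{finite}
Let $\mu$ be a smooth positive volume form on $U$ with $\Ric(\mu)\leq0$, such that $\mu\leq|z|^{-k}\omega_0^n$ near $0$ for some $k$. Then $\mu$ has finite mass near $0$.
\end{lemma}

\begin{proof}
The function
\[
u=\log(\mu/\omega^n)+(\Lambda+1)p-C_1
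\]
satisfies $\Delta u\geq R+n(\Lambda+1)\geq1$. By \eqref{finiteorder}, $u\leq-C\ell$ near $0$. After shrinking the ball, we can choose $C_1$ so that $u<0$ near its boundary. Lemma \ref{maxp} gives $u\leq0$, so $\mu\leq C\omega^n$. Finally, $\omega^n$ has finite mass near $0$, because $p$ lifts to a bounded plurisubharmonic function on a resolution.
\end{proof}

\subsection{Proof of Theorem \ref{klt}}
Let $\Omega$ generate $dK_X$ near $0$, where $d$ is a positive integer, and let $\mu=|\Omega\wedge\overline\Omega|^{1/d}$. Then $\Ric(\mu)=0$. For each multi-index $I$ of length $n$, write $(dz_I)^{\otimes d}=g_I\Omega$ on $U$. By normality the $g_I$ are holomorphic on $X$, and they have no common zero on $U$. By the Nullstellensatz, near $0$ we have
\[
\omega_0^n\geq C^{-1}\sum_I|g_I|^{2/d}\mu\geq|z|^k\mu
\]
for some $k$. So $\mu$ has finite mass near $0$, by Lemma \ref{finite}. On a log resolution, $\mu$ is locally comparable to $\prod|w_i|^{2a_i}$ times a smooth volume form, where the $a_i$ are the discrepancies. Hence $a_i>-1$ for all $i$. \qed

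\subsection{Proof of Theorem \ref{surface}}
Let $\pi:Y\to X$ be a log resolution, with exceptional curves $D_i$. Their intersection matrix is negative definite. So there are rational numbers $a_i$ and $g_i$ such that for every $j$
\[
\Big(K_Y-\sum a_iD_i\Big)\cdot D_j=0,\qquad\Big(\sum g_iD_i\Big)\cdot D_j=-1 .
\]
For rational $\epsilon>0$ put $b_i=a_i+\epsilon g_i$. The $\QQ$-line bundle $K_Y-\sum b_iD_i$ has positive degree on each $D_j$. It therefore carries a Hermitian metric of positive curvature near $\bigcup D_j$ \cite{Gr}. If $\psi$ is a local weight of this metric and $w_i$ is a local equation of $D_i$, then the expressions
\[
\mu=e^{\psi}\prod|w_i|^{2b_i}\,dV,
\]
with $dV$ the coordinate volume form, define a volume form on a punctured neighborhood of $x$. It satisfies $\Ric(\mu)=-dd^c\psi\leq0$.

The $2\times2$ minors of $d\pi$ have common zeros only on $\bigcup D_j$. So locally $\pi^*\omega_0^2\geq C^{-1}\prod|w_i|^k\,dV$ for some $k$. Also $|z|\circ\pi\leq C\prod|w_i|$. Hence Lemma \ref{finite} applies to $\mu$, and gives $b_i>-1$. Letting $\epsilon\to0$, we get $a_i\geq-1$. In other words, $(X,x)$ is numerically log canonical.

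An isolated singularity is algebraic \cite{Ar}, and a numerically log canonical surface singularity is $\QQ$-Gorenstein; see \cite[Section 4.1]{KM} and \cite[Section 3]{Fu}. By Theorem \ref{klt}, $(X,x)$ is log terminal. It is therefore a quotient singularity \cite[Proposition 4.18]{KM}, which proves (1).

Let $q:(\CC^2,0)\to(X,x)$ be the quotient map. It is an immersion away from $0$, and $q^{-1}(x)=\{0\}$. By the Nullstellensatz, $|q(w)|$ and the density of $q^*\omega_0^2$ are bounded below by powers of $|w|$. Thus $q^*\omega$ is admissible on a punctured ball in $\CC^2$. If $R$ is constant, Theorem \ref{isolated} extends it to a smooth K\"ahler metric, which is $\Gamma$-invariant by continuity. This proves (2). \qed

\begin{remark}
The last paragraph works in every dimension. An admissible cscK metric near an isolated quotient singularity is always an orbifold metric.
\end{remark}

\section{Examples}\label{sec:ex}

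Conical cscK metrics show that $Z$ cannot be allowed to be a divisor. We check three other hypotheses against explicit metrics, all of which come from known constructions.

\subsection{An isolated singularity with zero Lelong number}
This is an instance of the toric ansatz of Joyce \cite{Jo}. On $\CC^2\setminus\{0\}$ define a smooth positive function $S$ by
\[
|z_1|^2e^{1/S}+|z_2|^2=S .
\]
Put $a=|z_1|^2e^{1/S}$ and $b=|z_2|^2$, and let
\[
p=S+\log S+b/S .
\]
In the variables $\xi_i=\log|z_i|^2$ we have $dp=x_1d\xi_1+x_2d\xi_2$, with $x_1=a$ and $x_2=b(1+1/S)$. Then
\[
dx_1\wedge dx_2=(1+a/S^2)\,da\wedge db=ab\,d\xi_1\wedge d\xi_2 ,
\]
so $\det(p_{i\bar j})=e^{1/S}\geq1$. Since $p_{1\bar1}>0$ on $\{z_1=0\}$, the form $dd^cp$ is K\"ahler. For $F=1/S$ we find $dF=-(a\,d\xi_1+b\,d\xi_2)/(S^2+a)$, and hence
\[
F_{\xi_1}dx_2-F_{\xi_2}dx_1=-d(b/S).
\]
This form is closed, which says that $dd^cF\wedge dd^cp=0$. The metric is therefore scalar-flat, and it satisfies (ii). On the line $\{z_2=0\}$ we have $p\sim-\log\log(1/|z_1|^2)$. So $p$ is unbounded and has Lelong number zero at the origin, and the singularity is not removable.

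\subsection{A singular line}
For $n\geq3$ write $z=(z_1,z')\in\CC\times\CC^{n-1}$, and let
\[
p=(1+|z_1|^2)^{2/n}\,|z'|^{2-2/n}.
\]
This is a potential of Pogorelov type; compare \cite{Bl1}. For $n=3$ it describes the conifold metric in a chart of the small resolution. It is continuous, and away from $\{z'=0\}$ it is strictly plurisubharmonic with $\det(p_{i\bar j})=\frac2n(1-\frac1n)^n$. The metric is Ricci-flat, and it does not extend across the line $\{z'=0\}$, which has codimension $n-1\geq2$. So compactness of $X$ cannot be dropped from Theorem \ref{global}.

\subsection{A scalar-flat cone which is not rational}
Let $D=\PP^1\times\Sigma$, where $\Sigma$ is a curve of positive genus. Choose an ample line bundle $L$ with a Hermitian metric whose curvature is a product cscK metric $\omega_D$ of scalar curvature $R_D>0$. Let $X$ be the normal threefold obtained by contracting the zero section of $L^{-1}$, and let $|\zeta|$ be the fiber norm. The metric $dd^c|\zeta|^{2\beta}$, $\beta>0$, is admissible, and its Ricci form is $\Ric(\omega_D)-3\beta\omega_D$. It is scalar-flat for $\beta=R_D/6$. Since $H^1(D,\mathcal O_D)\neq0$, the vertex is not a rational singularity. So the $\QQ$-Gorenstein hypothesis in Theorem \ref{klt}, which is unnecessary for surfaces, is needed in dimension three.

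\section{Conclusion}\label{sec:concl}

Condition (ii) enters the proofs only through the growth hypothesis of Lemma \ref{maxp}, as applied in Proposition \ref{lower} and Lemma \ref{finite}. Its role is to prevent negative scalar curvature from concentrating on $Z$. Concentration of positive scalar curvature is then excluded by the bounded potential and the codimension of $Z$.

Our results leave one case of the isolated singularity problem with bounded potential undecided. By Theorem \ref{isolated}, a nonremovable cscK singularity of this kind would have to satisfy
\[
\liminf_{z\to0}\ |z|^{-N}\,\frac{\omega^n}{\omega_0^n}=0\qquad\text{for every }N .
\]
We know of no such metric, and the argument given here does not rule one out.

\end{document}
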